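\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Pro}{\ensuremath{\mathbb{P}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Approximating arcs, one blow-up at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicaise's formula for the order $d_X(\psi)$ up to which an arc $\psi$ on a smooth variety can be approximated by arcs on a subvariety $X$, when $X$ has a suitable embedded resolution by blow-ups of points. The proof rests on one identity for the distance between two arcs under a single blow-up, and it works over any field. The same identity handles the non-transversal surface case, and leads to the equality of the arithmetic and geometric Poincar\'e series.
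\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$, a smooth $k$-variety $Y$ of dimension $d\geq 2$, and a closed subvariety $X$ of $Y$. When $Y$ is affine space, an arc on $Y$ is a $d$-tuple of power series in $t$, and its $n$-jet is its reduction modulo $t^{n+1}$. The equations of $X$ tell us at once whether a jet lies on $X$. It is much harder to see whether it is the jet of an arc on $X$. This information is recorded by the valuation $d_X$: for an arc $\psi$ on $Y$, the number $d_X(\psi)$ is the largest $s$ such that $\psi$ agrees modulo $t^s$ with an arc on $X$.

In characteristic zero, Denef and Loeser collected the jets of arcs on $X$ in two generating series, the geometric and the arithmetic Poincar\'e series, and showed that both are rational \cite{DL99,DL01}. Explicit expressions are available for plane branches \cite{DL01}, toric surfaces \cite{LR,NicToric} and affine toric varieties \cite{CG1,CG2}, and, in the geometric case, for quasi-ordinary hypersurfaces \cite{CG3}. Nicaise \cite{Nic} treated a class of varieties defined instead by the shape of an embedded resolution $h:Y'\rightarrow Y$. His main theorem \cite[Theorem 1]{Nic} is the formula
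$$d_X(\psi)=d_{X'}(\psi')+\lambda\,,$$
where $X'$ is the strict transform of $X$, the arc $\psi'$ lifts $\psi$, and $(d-1)\lambda$ is the order of the Jacobian of $h$ along $\psi'$. The geometric series follows from it by a motivic change of variables. The only proof we know of is the original one. It brings the whole morphism $h$ into a normal form adapted to $\psi$, writes down an approximating arc, and argues, separately for each position of the origin of $\psi'$, that no other arc does better.

Here we dispense with both the normal form and the case-by-case proof of optimality. For a single blow-up, the product rule gives an exact relation between the distance of two arcs and the distance of their liftings (Lemma \ref{one}). It shows that $d_X(\psi)\leq d_{X'}(\psi')+\lambda$ for \emph{every} $X$ and \emph{every} sequence of blow-ups of points. It also shows when nothing is lost: the two arcs should give the same value to an equation of the exceptional divisor. The hypotheses on $h$ serve only to arrange this. No arc is reparametrized and no root is extracted, so $k$ need not be algebraically closed or of characteristic zero.

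The approximating arcs themselves are the ones used in \cite{Nic}. Accounting for contact one infinitely near point at a time is a classical idea, familiar from Max Noether's intersection formula and from Hamburger--Noether expansions \cite{Cam}. Our upper bound is also akin to an estimate in the proof of \cite[Lemma 3.4]{DL99}, where, for a general birational morphism, the loss of precision is the full order of the Jacobian.

Section \ref{prelim} fixes notation, and Section \ref{blow} studies blow-ups of points. The formula is proved in Section \ref{general} as Theorem \ref{formula}. What comes after it is not needed for that proof: we treat the non-transversal surface case of \cite[Theorem 2]{Nic}, with a correction for $d>3$, and in Section \ref{arithm} we recover the equality of the two series \cite[Theorem 4]{Nic}.

\section{Arcs and the geometric valuation}\label{prelim}
An arc on a $k$-variety $V$ is a morphism $\alpha:\mathrm{Spec}\,k[[t]]\rightarrow V$, and $\alpha(0)$ denotes its origin. For a closed subvariety $Z$, the order of contact $c(\alpha,Z)$ is the $t$-adic order of the pull-back of the ideal of $Z$. If $V$ is smooth, local coordinates at a $k$-point $p$ are the members $y_i$ of a regular system of parameters. An arc with origin $p$ is then the same thing as a tuple $(y_i(\alpha))$ of elements of $tk[[t]]$.

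For two arcs on $V$ we put
$$\delta(\alpha,\beta)=\sup\,\{s\geq 0\,|\,\alpha\equiv\beta \bmod t^{s}\}\,.$$
This is $0$ if the origins differ, and $\min_i\ord\,(y_i(\alpha)-y_i(\beta))$ if both origins are $p$. For an arc $\psi$ on $Y$, we define
$$d_X(\psi)=\sup_{\varphi}\,\delta(\psi,\varphi)\,,$$
where $\varphi$ runs through the arcs on $X$ with coefficients in any field extension of $k$. Thus $d_X(\psi)>n$ if and only if the $n$-jet of $\psi$ lies in the image $\pi_n\mathcal{L}(X)$ of the arc scheme of $X$, which is the definition in \cite{Nic}. An arc $\varphi$ realizing the supremum is an \emph{optimal approximation} of $\psi$.

Suppose that $X$ is defined at $\psi(0)$ by the vanishing of some of the local coordinates. Every arc on $X$ with this origin has zeros in those positions, so replacing these coordinates of $\psi$ by zero yields an optimal approximation. We call it the \emph{projection} of $\psi$ to $X$.

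\section{Blowing up points}\label{blow}
Let $p$ be a $k$-point of a smooth $d$-dimensional variety, and let $F\cong\Pro^{d-1}_k$ be the exceptional divisor of the blow-up of $p$. A non-constant arc $\alpha$ with origin $p$ has a unique lifting $\alpha'$, and $c(\alpha',F)=c(\alpha,p)$. Any two $k$-points of $F$ are avoided by some hyperplane, so the maximal ideal $\mathfrak{m}_p$ contains an element that is a local equation of $F$ at both of them.

\begin{lemma}\label{one}
Let $\alpha$ and $\beta$ be non-constant arcs with origin $p$, and let $u\in\mathfrak{m}_p$ be a local equation of $F$ at $\alpha'(0)$ and at $\beta'(0)$. Then
$$\delta(\alpha,\beta)=\min\,\{\,\ord\,(u(\alpha)-u(\beta)),\ c(\alpha,p)+\delta(\alpha',\beta')\,\}\,.$$
\end{lemma}
\begin{proof}
Complete $u$ to local coordinates $u,y_2,\ldots,y_d$ at $p$. Both liftings lie in the chart with coordinates $u$ and $z_i=y_i/u$. Write $\Delta$ for the value of a function on $\alpha'$ minus its value on $\beta'$. Since
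$$\Delta y_i=u(\alpha)\,\Delta z_i+z_i(\beta')\,\Delta u\,,$$
we have an equality of ideals of $k[[t]]$,
$$(\Delta u,\Delta y_2,\ldots,\Delta y_d)=(\Delta u)+u(\alpha)\cdot(\Delta u,\Delta z_2,\ldots,\Delta z_d)\,.$$
The ideal on the left has order $\delta(\alpha,\beta)$, and $u(\alpha)$ has order $c(\alpha,p)$. The last ideal has order $\delta(\alpha',\beta')$; this includes the case $\alpha'(0)\neq\beta'(0)$, where some $\Delta z_i$ is a unit.
\end{proof}

Now consider any composition
$$h:Y'=Y_r\rightarrow Y_{r-1}\rightarrow\cdots\rightarrow Y_0=Y\,,$$
where $h_j:Y_j\rightarrow Y_{j-1}$ is the blow-up of a $k$-point $p_j$. We write $E_j$ for the exceptional divisor of $h_j$ and for its strict transforms, $X_j\subset Y_j$ for the strict transform of $X$, and $X'=X_r$. Let $(d-1)e_j$ be the order of the Jacobian of $h$ along $E_j$.

Let $\psi$ be an arc on $Y$ which is not the constant arc at the image of a center. Denote its lifting to $Y_j$ by $\psi_j$, and put
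$$\psi'=\psi_r\,,\qquad m_j=c(\psi_{j-1},p_j)\,,\qquad \lambda=\sum_{j}e_j\,c(\psi',E_j)\,.$$
The Jacobian of $h$ has order $(d-1)\lambda$ along $\psi'$, and that of $h_j$ has order $(d-1)m_j$ along $\psi_j$. By the chain rule,
\begin{equation}\label{lambda}
\lambda=m_1+\cdots+m_r\,.
\end{equation}

\begin{lemma}\label{upper}
An arc $\varphi$ on $X$ with $\delta(\psi,\varphi)>\lambda$ lifts to an arc $\varphi'$ on $X'$ with $\delta(\psi',\varphi')\geq\delta(\psi,\varphi)-\lambda$. Consequently,
$$d_X(\psi)\leq d_{X'}(\psi')+\lambda\,.$$
\end{lemma}
\begin{proof}
By (\ref{lambda}) and induction, it is enough to prove the first assertion for $r=1$. If $m_1=0$, the blow-up is an isomorphism near $\psi(0)=\varphi(0)$. If $m_1>0$, the inequality $\delta(\psi,\varphi)>m_1$ forces $\varphi$ to be a non-constant arc with origin $p_1$. It therefore lifts to $X_1$, and Lemma \ref{one} gives the estimate. The same holds over every extension of $k$, whence the bound on $d_X(\psi)$.
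\end{proof}

\section{General results}\label{general}
We keep the notation of the previous section, let $E\subset Y'$ be the reduced union of the $E_j$, and impose the conditions of \cite[Theorem 1]{Nic}:
\begin{itemize}
\item[(a)] each center $p_j$ lies on at most one of $E_1,\ldots,E_{j-1}$;
\item[(b)] $X'$ is smooth and transversal to $E$: at each point of $X'$, equations of the components of $E$ through that point, together with a minimal set of equations of $X'$, form part of a regular system of parameters;
\item[(c)] each $E_j$ contains a $k$-point of $X'$ lying on no other component of $E$.
\end{itemize}
Let $\psi$ be an arc on $Y$ with origin in $X$ which is not an arc on $X$. By (c), all centers lie over $X$, so $\psi'$ and $\lambda$ are defined. By (a), the sum defining $\lambda$ has at most two non-zero terms, and it is the number called $\lambda$ in \cite{Nic}.

\begin{theorem}[Nicaise]\label{formula}
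If {\rm (a), (b)} and {\rm (c)} hold, then
$$d_X(\psi)=d_{X'}(\psi')+\lambda\,,$$
and $\psi$ has an optimal approximation with coefficients in $k$.
\end{theorem}
\begin{proof}
In view of Lemma \ref{upper}, we only need an arc $\varphi'$ on $X'$ whose image $\varphi$ in $X$ satisfies $\delta(\psi,\varphi)\geq d_{X'}(\psi')+\lambda$. We write $\varphi_j$ for its image in $Y_j$.

Blow-ups of distinct points commute, so we may suppose that $m_1,\ldots,m_l$ are positive and the remaining $m_j$ are zero. If $l=0$, then $h$ is an isomorphism near $\psi(0)$, and we project $\psi'$ to $X'$. Let $l\geq 1$. Then $p_{j+1}\in E_j$ for $j<l$, and the point $q=\psi'(0)$ lies on $E_l$. Put $q^*=q$ if $q\in X'$, and otherwise let $q^*\in E_l\cap X'$ be a point as in (c). The morphism $Y'\rightarrow Y_l$ is an isomorphism near $q$ and near $q^*$.

Choose $x\in\mathfrak{m}_{p_1}$ which is a local equation of $E_1$ at the images of $q$ and $q^*$ in $Y_1$. If $x$ is an equation of $E_{j-1}$ at $p_j$, then on $Y_j$ it is an equation of $E_{j-1}+E_j$ at every point of $E_j$. By (a) and induction, $x$ is therefore an equation of $E_j$ at $p_{j+1}$ for all $j<l$, and an equation of $E$ at $q$ and $q^*$. So, for any arc $\varphi'$ with origin $q^*$ and $x(\varphi)=x(\psi)$, Lemma \ref{one} applies with $u=x$ to $h_1,\ldots,h_{l-1}$ and gives
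\begin{equation}\label{chain}
\delta(\psi,\varphi)=m_1+\cdots+m_{l-1}+\delta(\psi_{l-1},\varphi_{l-1})\,.
\end{equation}
By (\ref{lambda}), it remains to find such an arc on $X'$ with
\begin{equation}\label{last}
\delta(\psi_{l-1},\varphi_{l-1})\geq m_l+d_{X'}(\psi')\,.
\end{equation}

Suppose that $q\in X'$. According as one or two components of $E$ pass through $q$, write $x=u$ or $x=uv$, where $u\in\mathfrak{m}_{p_l}$ is an equation of $E_l$ at $q$, and $v$ is an equation of $E_{l-1}$. By (b), we can project $\psi'$ to $X'$ without changing the values of these factors. The projection $\varphi'$ has $\delta(\psi',\varphi')=d_{X'}(\psi')$, and it gives $x$ and $u$ the same values as $\psi'$ does. Lemma \ref{one}, applied to $h_l$, yields (\ref{last}).

Suppose that $q\notin X'$, so that $d_{X'}(\psi')=0$. By (b), the equation $x$ of $E_l$ is a local coordinate on $X'$ at $q^*$. Hence there is an arc $\varphi'$ on $X'$ with origin $q^*$ and $x(\varphi)=x(\psi)$. As $x$ vanishes at $p_l$,
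$$c(\varphi_{l-1},p_l)=c(\varphi_l,E_l)=\ord x(\psi)\geq m_l\,.$$
Thus $\varphi_{l-1}$ and $\psi_{l-1}$ both agree modulo $t^{m_l}$ with the constant arc at $p_l$, which gives (\ref{last}).
\end{proof}

Transversality was used only at $q^*$. Moreover, wherever $q$ lies on $E$, we may take for $q^*$ a point as in (c), and the last paragraph of the proof then produces an arc $\varphi$ on $X$, with coefficients in $k$, such that
\begin{equation}\label{atleast}
\delta(\psi,\varphi)\geq\lambda\,.
\end{equation}

This allows us to weaken (b) for surfaces. We still require $X'$ to be smooth, but we let transversality fail at finitely many \emph{nodes}. These are smooth points of $E$ at which the divisor cut out by $E$ on $X'$ consists of two smooth transversal branches. The points in (c) should not be nodes, which is no restriction if $k$ is algebraically closed. The conclusions of Theorem \ref{formula} then hold whenever $q=\psi'(0)$ is not a node.

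Assume that $q$ is a node whose branches are defined over $k$. An equation $x$ of $E$ restricts on $X'$ to the product $yz$ of two formal coordinates. Lift $y$ and $z$ to $Y'$, and complete $x-yz$ to a minimal set of equations of $X'$. We obtain formal coordinates $x,y,z,w_4,\ldots,w_d$ at $q$ in which
$$E=\{x=0\}\,,\qquad X'=\{x-yz=w_4=\cdots=w_d=0\}\,.$$
For any such coordinates, evaluated on $\psi'$, put
$$f=\ord\,(x-yz)\,,\qquad b=\min\,\{\ord y,\ord z\}\,,\qquad\omega=\min_i\,\ord w_i\,,$$
with $\omega=\infty$ if $d=3$. Since $x(\psi')\neq 0$, the numbers $f$ and $b$ are not both infinite.

\begin{theorem}\label{node}
In this situation,
$$d_X(\psi)=\lambda+\min\,\{\,\omega,\ \max\,\{f-b,\lfloor f/2\rfloor\}\,\}\,,$$
and $\psi$ has an optimal approximation with coefficients in $k$.
\end{theorem}
\begin{proof}
Multiplying $x$ and $y$ by a common unit, we may take $x$ to be the function in $\mathfrak{m}_{p_1}$ from the previous proof. By (\ref{atleast}), it suffices to show, for each $s\geq 1$, that an arc $\varphi$ on $X$ with $\delta(\psi,\varphi)\geq\lambda+s$ exists if and only if
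\begin{equation}\label{cond}
\omega\geq s\quad\mbox{and}\quad f\geq s+\min\,\{b,s\}\,.
\end{equation}
Indeed, this condition is unaffected by extensions of $k$, and its second half says that $s\leq f-b$ or $2s\leq f$.

Such a $\varphi$ exists if and only if there is an arc $\varphi'$ on $X'$ with $\delta(\psi',\varphi')\geq s$ and $x(\varphi')=x(\psi')$. One direction is Lemma \ref{one}, with $u=x$ at every step. For the other, Lemma \ref{upper} lifts $\varphi$ to an arc $\varphi'$ with $\delta(\psi',\varphi')\geq s$. Since $\ord x(\psi)=m_1\leq\lambda$, the quotient $x(\psi)/x(\varphi)$ is congruent to $1$ modulo $t^s$. We multiply the $x$- and $y$-coordinates of $\varphi'$ by it, a device taken from the proof of \cite[Lemma 3]{Nic}.

Now let $x,y,z$ stand for their values on $\psi'$. The arc $\varphi'$ exists if and only if $\omega\geq s$ and the equation $(y+\eta)(z+\zeta)=x$, that is,
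$$x-yz=z\eta+(y+\eta)\zeta\,,$$
has a solution $\eta,\zeta\in t^sk[[t]]$. This forces (\ref{cond}). Conversely, assume (\ref{cond}), and, by symmetry, $\ord y=b$. Take $\eta=0$ if $b\leq s$, and $\eta=t^s$ otherwise. Then $y+\eta$ has order $\min\{b,s\}$, and solving for $\zeta$ gives an element of $t^sk[[t]]$.
\end{proof}

\begin{remark}
In \cite[Theorem 2]{Nic}, the valuation is expressed by orders of contact after blowing up the two branches. Let $a$ be the order of $x(\psi')$, and let $b'$ be the larger of the orders of $y(\psi')$ and $z(\psi')$. In our notation, that expression reads $\lambda+\min\{\omega,f-g+M\}$, where $g=\min\{a,b+b',\omega\}$ is the total contact with the two new exceptional divisors, and
$$M=\max\,\{\,\min\{\lfloor a/2\rfloor,b\},\ \min\{b',a-b\}\,\}\,.$$
For $d=3$ it agrees with Theorem \ref{node}: both $f-g+M$ and $\max\{f-b,\lfloor f/2\rfloor\}$ equal $f-b$ if $a\geq 2b$, and $\lfloor f/2\rfloor$ if $a<2b$. For $d>3$ one has to omit $\omega$ from the minimum defining $g$. For instance, if $\psi'=(2t^4,t^2,t^2,t^3)$, the uncorrected expression is $\lambda+3$, whereas $d_X(\psi)=\lambda+2$.
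\end{remark}

\section{The arithmetic series}\label{arithm}
From now on $k$ has characteristic zero. Fix $o\in X(k)$, and let $\mathcal{L}(X)_o$ be the scheme of arcs on $X$ with origin $o$. By Greenberg's theorem \cite{Gr}, the set $\pi_n\mathcal{L}(X)_o$ is constructible, and there is a ring formula $\theta_n$ over $k$ which defines, in every field $K\supset k$, the set of $n$-jets of $K$-rational points of $\mathcal{L}(X)_o$.

Let $K_0^{mot}(Var_k)$ be the image of the Grothendieck ring of varieties in that of Chow motives. Denef and Loeser \cite{DL01,DL02} attach to each ring formula $\theta$ over $k$ an element $\chi_c(\theta)$ of $K_0^{mot}(Var_k)\otimes\Q$. It depends only on the sets that $\theta$ defines in the pseudo-finite fields containing $k$, and for quantifier-free $\theta$ it is the class of the corresponding constructible set. The two local series, with coefficients in this ring, are
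$$P_{geom}(T)=\sum_{n\geq 0}[\pi_n\mathcal{L}(X)_o]\,T^n\,,\qquad P_{arith}(T)=\sum_{n\geq 0}\chi_c(\theta_n)\,T^n\,.$$

As in \cite{Nic}, suppose that $h:Y'\rightarrow Y$ is defined over $k$ and satisfies, over an algebraic closure, the conditions of Theorem \ref{formula} or their weakening for surfaces. Suppose also that each component of $E$ contains a $k$-point of $X'$ lying on no other component, and that the branches at the nodes are defined over $k$. The passage from rational approximations to the following statement is Nicaise's.

\begin{theorem}[Nicaise]
With these hypotheses, $P_{arith}(T)=P_{geom}(T)$.
\end{theorem}
\begin{proof}
Let $K\supset k$ be pseudo-finite. We first check that Section \ref{general} applies over $K$. Two geometric components of $E$ that meet have different values of $e_j$, so they are not conjugate. A component with a $k$-point is therefore geometrically irreducible, and the centers, being the images of the components, are successively seen to be $k$-rational. If the given $k$-point of $E_j\cap X'$ is a node, either branch determines a $k$-point on the normalization of this curve. The component of the normalization through that point is geometrically irreducible, so it has infinitely many points over the pseudo-finite field $K$. All but finitely many of them give points as in (c) which are not nodes.

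Now take a $K$-rational point of $\pi_n\mathcal{L}(X)_o$, and extend it to a $K$-rational arc $\psi$ on the smooth variety $Y$. Then $d_X(\psi)>n$. Either $\psi$ lies on $X$, or Theorems \ref{formula} and \ref{node} provide a $K$-rational optimal approximation, which has the same $n$-jet. Hence $\theta_n$ defines in $K$ the same set as a quantifier-free formula for $\pi_n\mathcal{L}(X)_o$, and $\chi_c(\theta_n)=[\pi_n\mathcal{L}(X)_o]$.
\end{proof}

\end{document}
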